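\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=3.2cm]{geometry}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ch}{Ch}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\s}{\sigma}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
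\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\qf}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Holland's problem]{Holland's problem on orderings of division rings
with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We answer Holland's question whether every formally real division ring with
  involution has a Baer ordering. There are counterexamples in every even
  degree. For any given $m$, they can be chosen so that any $m$ symmetric
  elements can be assigned signs consistently. In odd prime degree, on the
  other hand, we show that the answer is positive. Both proofs use the
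  involution trace pairing to turn questions about symmetric elements into
  questions about definite forms over the centre.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Artin--Schreier theorem is the starting point of real algebra. It says that
a field can be ordered if and only if no nonempty sum of nonzero squares
vanishes, see for instance \cite{Lam} or \cite{Pr}. Baer \cite{Baer} extended
the notion of ordering to a division ring with involution $(D,\s)$: only the
symmetric elements are ordered, and positivity must be preserved by sums and by
the maps $s\mapsto\s(z)sz$. If such an ordering exists, then
\[
  \s(z_1)sz_1+\cdots+\s(z_\ell)sz_\ell\neq0
  \quad\text{for all } s=\s(s)\neq 0 \text{ and } z_1,\ldots,z_\ell\in D^\x .
\]
A division ring with involution that has this property is called
\emph{formally real}. The question whether the Artin--Schreier theorem survives,
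i.e., whether formal reality implies the existence of a Baer ordering, goes back
to Holland's work \cite{Ho77,Ho80}; see \cite{Cr} for a survey of the subject.
When all symmetric elements are central, the classical argument gives a positive
answer. Leung \cite{Le} characterized the existence of a Baer ordering by a
stronger reality condition, and Baer orderings have been constructed on many
division algebras by means of valuations \cite{Ho80,MW,MS}. To our knowledge the
question itself has remained open, both in finite and in infinite dimension.

Our main result (Theorem~\ref{main-even}) is that the answer is negative. The
simplest of our examples is the quaternion algebra
\begin{equation}\label{small}
  \bigl(\sqrt2\,(1+x_1^2+x_2^2),\ \sqrt3\,(1+y_1^2)\bigr)
  \quad\text{over}\quad \Q(\sqrt2,\sqrt3)(x_1,x_2,y_1),
\end{equation}
with the involution that fixes the two standard generators. There are
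counterexamples for every type of involution and every even degree in which that
type occurs (apart from quaternion conjugation, whose symmetric elements are
central). Moreover, the criterion cannot be repaired by testing two, three, or
any fixed number of symmetric elements at a time, in the sense of
Definition~\ref{def-real}. Some restriction on the degree is necessary: in odd
prime degree we prove that formal reality does imply the existence of a Baer
ordering (Theorem~\ref{main-odd}). We do not determine what happens in odd
composite degree.

The main tool is the involution trace pairing of hermitian forms studied by
Garrel \cite{Ga}. From Astier and Unger's proof of Pfister's local-global
principle \cite{AU} we take the idea of using definiteness of this pairing,
together with its exchange property, to move positivity questions to the centre.
In even degree we use the pairing at orderings that depend on the given symmetric
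elements. These orderings are found by a parity argument in the tradition of
Behrend's algebraic proofs of theorems of Borsuk--Ulam type \cite{Beh}. In odd
prime degree we show that if there is no Baer ordering, then a single symmetric
element has a definite pairing at all relevant orderings, and the exchange
property then rules out formal reality.

\section{Preliminaries}

All fields in this paper have characteristic zero. (This is automatic for the
centre of a formally real division ring with involution.) We write
$\N=\{1,2,\ldots\}$. Our reference for algebras with involution is \cite{BOI}.

\subsection{Baer orderings}

Let $(A,\s)$ be a ring with involution and let $\Sym(A,\s)$ be its set of
symmetric elements. For $s_1,\ldots,s_m\in\Sym(A,\s)$ we write
$\qf{s_1,\ldots,s_m}_\s$ for the hermitian form
$(z,z')\mapsto\sum_t\s(z_t)s_tz'_t$ on $A^m$. A hermitian form $h$ is
\emph{anisotropic} if $h(z,z)\neq0$ for all $z\neq0$, and \emph{strongly
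anisotropic} if $\ell\x h$ is anisotropic for all $\ell\in\N$. For $c\in A^\x$
we put $\Int(c)(z):=czc^{-1}$.

A \emph{Baer ordering} of a division ring with involution $(D,\s)$ is a set
$M\subseteq\Sym(D,\s)$ such that
\[
  1\in M,\quad M+M\subseteq M,\quad \s(z)Mz\subseteq M\ \ (z\in D^\x),\quad
  M\cup-M=\Sym(D,\s)\setminus\{0\}.
\]

\begin{defi}\label{def-real}
  Let $m\in\N$. We call $(A,\s)$ \emph{$m$-real} if for all nonzero
  $s_1,\ldots,s_m\in\Sym(A,\s)$ there are $\ve_1,\ldots,\ve_m\in\{-1,1\}$ such
  that $\qf{\ve_1s_1,\ldots,\ve_ms_m}_\s$ is strongly anisotropic.
\end{defi}

Thus ``formally real'' means ``$1$-real'', and every $m$-real ring with
involution is formally real. (In \cite{Ci} and \cite{AUpos} the term ``formally
real'' has weaker meanings.) Being $m$-real and having a Baer ordering are both
inherited by $\s$-stable division subrings. The next lemma, for which compare
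\cite{Le}, explains the definition.

\begin{lemma}\label{all-m}
  A division ring with involution $(D,\s)$ has a Baer ordering if and only if it
  is $m$-real for every $m\in\N$.
\end{lemma}

\begin{proof}
  Given a Baer ordering $M$, choose $\ve_t$ with $\ve_ts_t\in M$. Conversely, by
  Tychonoff's theorem there is a map
  $\ve\colon\Sym(D,\s)\setminus\{0\}\to\{-1,1\}$ that provides suitable signs
  for all finite subsets at once. Changing all signs if necessary, we may assume
  that $\ve(1)=1$. Let $M$ be the set of all $\ve(s)s$. A nonempty sum of elements
  $\s(z)sz$ with $s\in M$ and $z\in D^\x$ is neither zero nor in $-M$, and so it
  lies in $M$.
\end{proof}

\subsection{The involution trace pairing}

Let $(A,\s)$ be a central simple algebra with involution, with centre $K$, and
let $F=\Sym(K,\s)$. The involution trace pairing associates to hermitian forms
$h_1,h_2$ over $(A,\s)$ a hermitian form $h_1*h_2$ over $(K,\s|_K)$, cf.
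\cite{Ga} and \cite[Section~4]{AU}. We only need it in rank one. For
$b,c\in\Sym(A,\s)$ the form $\qf{b}_\s*\qf{c}_\s$ is isometric to
\[
  \vf_{b,c}\colon A\x A\to K,\quad (z,z')\mapsto\Trd_A(\s(z)bz'c),
\]
by \cite[Proposition~4.9]{Ga} or \cite[Lemma~4.11]{AU}. The exchange property
$(h_1*h_2)\ox_Kh_3\simeq(h_3*h_2)\ox_Kh_1$ of \cite[Theorem~4.9]{AU} gives
\begin{equation}\label{exchange}
  \vf_{c,c}\ox_K\qf{s}_\s\simeq\vf_{s,c}\ox_K\qf{c}_\s
  \quad\text{for all } s,c\in\Sym(A,\s).
\end{equation}

\subsection{Real valuations}\label{sec:real}

Let $F$ be a formally real field and let $X_F$ be its space of orderings, which
is compact in the Harrison topology. A valuation ring $O$ of $F$ is \emph{real}
if its residue field is formally real. In this case every ordering of the residue
field is induced by an ordering of $F$ for which $O$ is convex (the Baer--Krull
theorem), and every valuation ring of $F$ containing $O$ is real. Furthermore,
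$O[\im]$ is the only valuation ring of $F(\im)$ lying over $O$, and it has the
same value group. For $P\in X_F$ we denote by $O_P$ the convex hull of $\Z$ with
respect to $P$, and by $\lambda_P\colon O_P\to\R$ the associated real place.

The \emph{real holomorphy ring} $H:=\bigcap_{P\in X_F}O_P$ is a Pr\"ufer domain
with quotient field $F$, and its localizations at prime ideals are real
valuation rings. In particular, finitely generated torsion-free $H$-modules are
projective, and $O_P$ is the localization of $H$ at $H\cap\ker\lambda_P$. For
$f\in H$ there is $N\in\N$ such that $N\pm f>_P0$ for all $P$, and the map
$P\mapsto\lambda_P(f)$ is continuous. Hence
\[
  \CM:=\{\lambda_P|_H\mid P\in X_F\}\subseteq\R^H
\]
is a compact Hausdorff space. By the Stone--Weierstrass theorem, the functions
$\lambda\mapsto\lambda(f)$ with $f\in H$ are dense in $C(\CM,\R)$. We refer to
\cite{Bec,Lam} for these facts.

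A Baer ordering of $(F,\id)$ is the set of nonzero elements of a semiordering in
the sense of Prestel. The following result is due to him, cf.
\cite[Sections~1 and~7]{Pr} or \cite[Section~5.3]{PD}.

\begin{thm}\label{prestel}
  Let $M$ be a Baer ordering of $(F,\id)$. Then
  \[
    O:=\{f\in F\mid N\pm f\in M\text{ for some }N\in\N\}
  \]
  is a valuation ring of $F$, and the residues of the elements of $M\cap O^\x$
  are the positive elements of an ordering of its residue field.
\end{thm}

\subsection{Valued division algebras, Azumaya orders}\label{sec:val}

Let $D$ be a division algebra of degree $n$ over its centre $K$. We recall some
facts from \cite[Chapters~1 and~4]{TW}. The rings of the valuations on $D$ are the
subrings that are invariant under conjugation and contain $z$ or $z^{-1}$ for each
$z\in D^\x$. Every Henselian valuation of $K$ extends to $D$. Any valuation $v$ on
$D$ satisfies $v(z)=\frac1nv(\Nrd z)$. If the residue characteristic is zero, then
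Ostrowski's theorem for division algebras gives
\begin{equation}\label{ostrowski}
  n^2=[\overline D:\overline K]\cdot|\Gamma_D:\Gamma_K|,
\end{equation}
where the bar denotes residue division rings and $\Gamma$ denotes value groups.

Let $V$ be a valuation ring of $K$ with maximal ideal $\fm$. An \emph{Azumaya
$V$-order} in a central simple $K$-algebra is a subring $\CB$ that is the $V$-span
of a $K$-basis, and for which $\CB/\fm\CB$ is central simple over $V/\fm$.

\begin{lemma}\label{principal}
  Let $\CB$ be an Azumaya $V$-order in $D$. Every nonzero finitely generated right
  $\CB$-submodule $L$ of $D$ is of the form $z\CB$ with $z\in D^\x$. The analogous
  statement holds for left modules.
\end{lemma}

\begin{proof}
  The $V$-module $L$ is free of rank $n^2$. Thus $L/\fm L$ is a module over the
  simple algebra $\CB/\fm\CB$ of the same dimension as this algebra, and is
  therefore free of rank one. We conclude with Nakayama's lemma.
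\end{proof}

\section{Valuations that single out one coordinate}\label{sec:par}

Let $k$ be a field, let $m\in\N$ and $r:=m(m+1)/2$, and let
\begin{equation}\label{def-F}
  F:=k(x_1,\ldots,x_{2r},y_1,\ldots,y_r)
\end{equation}
be a rational function field. We put $x_0=y_0=1$. For a valuation $v$ on $F$ we
define
\[
  \gamma_0:=0,\quad \gamma_1:=\min_{0\le p\le 2r}v(x_p),\quad
  \gamma_2:=\min_{0\le q\le r}v(y_q),\quad \gamma_3:=\gamma_1+\gamma_2 .
\]

\begin{prop}\label{parity}
  For $t=1,\ldots,m$ let $(f_{t,0},\ldots,f_{t,3})\in F^4\setminus\{0\}$. Then there
  are indices $l(1),\ldots,l(m)\in\{0,1,2,3\}$ and a valuation $v$ on $F$, trivial on
  $k$ and with value group $\Gamma$, such that the following hold with
  $\delta_t:=v(f_{t,l(t)})+\gamma_{l(t)}$:
  \begin{enumerate}
    \item the residue field of $v$ is a finite extension of $k$ of odd degree;
    \item $\delta_t<v(f_{t,l})+\gamma_l$ for all $t$ and all $l\neq l(t)$;
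    \item if $l(t)\neq l(t')$, then $\delta_t\not\equiv\delta_{t'}\bmod 2\Gamma$.
  \end{enumerate}
\end{prop}

\begin{proof}
  We write $\Ch$ for the Chow ring modulo $2$, and use the following property of
  first Chern classes, cf. \cite[Sections~2.3 and~2.5]{Fu}:
  \begin{itemize}
    \item[($\dagger$)] If $z$ is a global section (possibly zero) of a line bundle
    $\mathcal L$, then the product of $c_1(\mathcal L)$ with a cycle supported on a
    closed set $Z$ is represented by a cycle supported on $Z\cap\{z=0\}$.
  \end{itemize}
  There are three steps.
  \medskip

  \emph{Step~1: A model of $F$.} The field $F$ is the function field of
  $X:=\PP^{2r}_k\x\PP^r_k$, and
  $\Ch(X)=\mathbb F_2[\mu,\nu]/(\mu^{2r+1},\nu^{r+1})$, where $\mu,\nu$ are the two
  hyperplane classes. The subsheaves
  \[
    \CI_0:=\CO_X,\quad \CI_1:=\sum_p\CO_Xx_p,\quad \CI_2:=\sum_q\CO_Xy_q,\quad
    \CI_3:=\CI_1\CI_2
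  \]
  of the constant sheaf $F$ are invertible, with first Chern classes $e_0=0$,
  $e_1=\mu$, $e_2=\nu$ and $e_3=\mu+\nu$. By Hironaka's principalization theorem
  \cite{Hi} there is a birational morphism $\pi\colon Y\to X$, with $Y$ smooth and
  projective over $k$, such that
  \[
    \CJ_t:=\sum_{l=0}^3f_{t,l}\,\CI_l\,\CO_Y=\CO_Y(B_t)\qquad(t=1,\ldots,m),
  \]
  where the divisors $B_t$ are all supported on one simple normal crossings divisor
  $B$. We keep the notation $\mu,\nu,e_l$ for the pullbacks to $\Ch(Y)$, and put
  $\xi_t:=c_1(\CJ_t)$.

  Multiplication by $f_{t,l}$ is a map $\pi^*\CI_l\to\CJ_t$, i.e., a section
  $z_{t,l}$ of a line bundle with first Chern class $\xi_t+e_l$. For fixed $t$ the
  four sections $z_{t,l}$ have no common zero. For $t<t'$ let $B_{t,t'}$ be the sum
  of the prime divisors that occur in $B_t-B_{t'}$ with odd multiplicity. This
  effective divisor has class $\xi_t+\xi_{t'}$ in $\Ch(Y)$.
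  \medskip

  \emph{Step~2: A point of odd degree.} Let $W:=\mu\nu(\mu+\nu)$ and
  \[
    \chi(T):=\prod_{l=0}^3(T+e_l)=T^4+(\mu^2+\mu\nu+\nu^2)T^2+WT,\qquad
    \chi_l(T):=\prod_{l'\neq l}(T+e_{l'}).
  \]
  Differentiating $\chi$ gives $\sum_l\chi_l(T)=W$, since we work modulo $2$. Hence
  \[
    \mu^{2r}\nu^r=W^r=W^{r-m}\prod_{t=1}^m\Bigl(\sum_{l=0}^3\chi_l(\xi_t)\Bigr)
    \quad\text{in }\Ch(Y).
  \]
  The left-hand side is a zero-cycle class of odd degree, because $\pi$ is
  birational. Expanding the product, we find $l(1),\ldots,l(m)$ such that
  $W^{r-m}\zeta$ has odd degree, where $\zeta:=\prod_t\chi_{l(t)}(\xi_t)$.

  By ($\dagger$) we have $\chi(\xi_t)=0$, and so $\xi_t\zeta=e_{l(t)}\zeta$ for all
  $t$. Let $E$ be the set of pairs $t<t'$ with $l(t)\neq l(t')$. For such a pair,
  $e_{l(t)}+e_{l(t')}$ is one of the three factors of $W$. Since
  $|E|\le\binom m2=r-m$, there is $\theta\in\Ch(Y)$ such that
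  \[
    W^{r-m}\zeta=\theta\,\zeta\prod_{(t,t')\in E}(e_{l(t)}+e_{l(t')})
    =\theta\,\prod_{t=1}^m\prod_{l\neq l(t)}(\xi_t+e_l)
    \prod_{(t,t')\in E}(\xi_t+\xi_{t'}).
  \]
  By ($\dagger$) this class is represented by a zero-cycle supported on
  \[
    \bigcap_{t=1}^m\ \bigcap_{l\neq l(t)}\{z_{t,l}=0\}\ \cap
    \bigcap_{(t,t')\in E}B_{t,t'}.
  \]
  This set therefore contains a closed point $\eta$ of odd degree over $k$.
  \medskip

  \emph{Step~3: The valuation.} Choose a regular system of parameters
  $\rho_1,\ldots,\rho_{3r}$ of $\CO_{Y,\eta}$ such that each component of $B$ through
  $\eta$ is locally defined by one of them. Let $v$ be the composite of the discrete
  valuations given by the chain of prime ideals
  $(\rho_1)\subset(\rho_1,\rho_2)\subset\cdots$. Its ring dominates $\CO_{Y,\eta}$,
  its residue field is $k(\eta)$, and $v(\rho_1),\ldots,v(\rho_{3r})$ is a
  $\Z$-basis of $\Gamma$. In particular (1) holds.

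  A generator of $\CI_l\CO_Y$ at $\eta$ has value $\gamma_l$. The section $z_{t,l}$
  vanishes at $\eta$ for $l\neq l(t)$, and hence does not vanish there for $l=l(t)$.
  It follows that $\delta_t$ is the value of a generator of $\CJ_t$ at $\eta$, and
  that (2) holds. Finally, let $(t,t')\in E$. The quotient of generators of $\CJ_t$
  and $\CJ_{t'}$ at $\eta$ is a unit times a Laurent monomial in the parameters. At
  least one exponent is odd since $\eta\in B_{t,t'}$, which proves (3).
\end{proof}

\section{Pairings and $m$-real algebras}\label{sec:ex}

In this section $k$ is a field with elements $\alpha,\beta\in k^\x$ such that:
\begin{enumerate}
  \item[(K1)] each of the four possible pairs of signs of $(\alpha,\beta)$ occurs at
  some ordering of $k$;
  \item[(K2)] $\alpha$ and $\beta$ are units in every real valuation ring of $k$.
\end{enumerate}

\begin{rem}\label{base}
  We can take $k=\Q(\sqrt2,\sqrt3)$, $\alpha=\sqrt2$ and $\beta=\sqrt3$, since a
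  number field has no proper real valuation ring. More generally, if $k_0$ is any
  formally real field we can take
  \[
    k=k_0(T)\Bigl(\sqrt{-(T^2-1)(T^2-4)(T^2-16)(T^2-25)}\Bigr),\quad
    \alpha=T,\quad\beta=T^2-9.
  \]
  Indeed, the orderings of $k_0(T)$ that extend to $k$ are those at which $1<|T|<2$
  or $4<|T|<5$. This gives (K1). It also shows that $\alpha,\beta\in O_P^\x$ for all
  $P\in X_k$, which gives (K2) since every real valuation ring contains some $O_P$.
\end{rem}

\subsection{Quaternion algebras}

Let $F$ be a formally real field and let $a,b\in F^\x$. Let $Q=(a,b)_F$ be the
quaternion algebra with generators $i,j$, where $i^2=a$, $j^2=b$ and $ji=-ij$. On
\[
  A=A_F(a,b):=Q\ox_FF(\im)
\]
we consider the $F$-linear involution $\s$ that fixes $i$ and $j$ and sends $\im$ to
$-\im$. It is unitary, and its restriction to $Q$ is orthogonal. The elements
\[
  u_0:=1,\quad u_1:=i,\quad u_2:=j,\quad u_3:=\im\,ij
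\]
form an $F$-basis of $\Sym(A,\s)$ and an $F(\im)$-basis of $A$.

\begin{lemma}\label{four}
  For $l=0,1,2,3$, the form $\vf_{u_l,u_l}$ is positive definite at the orderings
  where $(a,b)$ has signs $(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$, respectively.
\end{lemma}

\begin{proof}
  The squares of the $u_l$ are $1,a,b,ab$, and $u_1,u_2,u_3$ anticommute pairwise.
  In the basis $u_0,\ldots,u_3$ the four forms are therefore
  \[
    2\qf{1,a,b,ab},\quad 2a\qf{1,a,-b,-ab},\quad 2b\qf{1,-a,b,-ab},\quad
    2ab\qf{1,-a,-b,ab}.\qedhere
  \]
\end{proof}

For the next two propositions we fix $m\in\N$, take $F$ as in \eqref{def-F}, and put
\begin{equation}\label{def-ab}
  a:=\alpha(1+x_1^2+\cdots+x_{2r}^2),\qquad b:=\beta(1+y_1^2+\cdots+y_r^2).
\end{equation}

\begin{prop}\label{is-real}
  The algebra $A$ is a division algebra, and $(A,\s)$ is $m$-real.
\end{prop}

\begin{proof}
  Let $s_t=\sum_lf_{t,l}u_l$, for $t=1,\ldots,m$, be nonzero symmetric elements. Take
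  $v$, $l(t)$ and $\delta_t$ as in Proposition~\ref{parity}. Let $O$ be the valuation
  ring of $v$, with maximal ideal $\fm$ and residue field $\kappa$. Since
  $[\kappa:k]$ is odd, every ordering of $k$ extends to $\kappa$.
  \medskip

  \emph{Step~1: Reduction.} Choose $p,q$ with $v(x_p)=\gamma_1$ and
  $v(y_q)=\gamma_2$, and let
  \[
    u_0':=1,\quad u_1':=u_1/x_p,\quad u_2':=u_2/y_q,\quad u_3':=u_3/(x_py_q).
  \]
  These elements satisfy the same relations as the $u_l$, with $a':=a/x_p^2$ and
  $b':=b/y_q^2$ in place of $a$ and $b$. Both $a'/\alpha$ and $b'/\beta$ are of the
  form $1$ plus a sum of squares of elements of $O$. Hence $a',b'\in O^\x$, and at
  each ordering of $\kappa$ their residues have the same signs as $\alpha,\beta$.
  Thus $\Lambda:=\bigoplus_lO[\im]\,u_l'$ is a $\s$-stable subring of $A$, and
  $\Lambda/\fm\Lambda=A_\kappa(\overline{a'},\overline{b'})$. We write $\bar u_l$ for
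  the residue of $u'_l$. By (K1) and Lemma~\ref{four}, for each $l$ there is an
  ordering $P_l$ of $\kappa$ at which $\vf_{\bar u_l,\bar u_l}$ is positive definite.

  For $z\in A$ let $\tilde v(z)$ be the minimum of the values of the coordinates of
  $z$ in an $O$-basis of $\Lambda$. A nonempty sum of nonzero elements with pairwise
  distinct values of $\tilde v$ is nonzero.
  \medskip

  \emph{Step~2: The signs.} By Proposition~\ref{parity}(2) we have $s_t=c_ts_t'$,
  where $c_t\in F^\x$, $v(c_t)=\delta_t$, and $s_t'\in\Lambda$ has residue
  $\bar u_{l(t)}$. Partition $\{1,\ldots,m\}$ according to the class of $\delta_t$ in
  $\Gamma/2\Gamma$. By Proposition~\ref{parity}(3), $l(t)$ has a constant value $l_C$
  on each part $C$. For each $C$ let $c_C$ be one of the $c_t$ with $t\in C$, and
  write $c_t=c_Cd_t^2w_t$ for $t\in C$, with $d_t\in F^\x$ and $w_t\in O^\x$. Choose
  $\ve_t\in\{-1,1\}$ such that $\ve_t\bar w_t$ is positive at $P_{l_C}$. Then
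  \begin{equation}\label{scaled}
    \qf{\ve_ts_t}_\s\simeq\qf{c_C\,\ve_tw_ts_t'}_\s\quad\text{for } t\in C.
  \end{equation}

  \emph{Step~3: Strong anisotropy.} Fix $C$, let $l=l_C$, and consider a finite sum
  \[
    S=\sum_\rho\s(z_\rho)\,\ve_{t_\rho}w_{t_\rho}s'_{t_\rho}\,z_\rho
  \]
  with $t_\rho\in C$ and with $z_\rho\in A$ not all zero. Write $z_\rho=fz_\rho'$,
  where $f\in F^\x$ and the $z'_\rho$ lie in $\Lambda$ but not all in $\fm\Lambda$.
  Then $S':=S/f^2\in\Lambda$, and
  \[
    \Trd\bigl(\overline{S'}\,\bar u_l\bigr)
    =\sum_\rho\ve_{t_\rho}\bar w_{t_\rho}\,
    \vf_{\bar u_l,\bar u_l}\bigl(\overline{z'_\rho},\overline{z'_\rho}\bigr)
    >_{P_l}0 .
  \]
  Hence $S'\notin\fm\Lambda$. So $c_CS\neq0$ and $\tilde v(c_CS)=v(c_C)+2v(f)$.

  By \eqref{scaled}, the value of a multiple of $\qf{\ve_1s_1,\ldots,\ve_ms_m}_\s$ at
  a nonzero vector is a nonempty sum of such elements $c_CS$, at most one for each
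  $C$. Their values under $\tilde v$ are distinct modulo $2\Gamma$, so the sum is
  nonzero. Thus $(A,\s)$ is $m$-real.

  In particular, $\s(z)sz\neq0$ for all nonzero $s\in\Sym(A,\s)$ and all nonzero
  $z\in A$. Hence every nonzero symmetric element is invertible. For $z\neq0$ this
  applies to $\s(z)z$, and so $z$ is invertible.
\end{proof}

The next proof rests on the identity $\s(i)ji=-aj$. For quaternion algebras over
$\Q$, this identity was used in a similar way in \cite[Section~4]{Ci}.

\begin{prop}\label{no-order}
  The division algebra with involution $(Q,\s)$ has no Baer ordering.
\end{prop}

\begin{proof}
  Assume that $M$ is a Baer ordering of $(Q,\s)$. The involution is the identity on
  the field $L:=F(j)$. Let $O$ be the real valuation ring of $L$ attached to
  $M\cap L$ by Theorem~\ref{prestel}. By (K2) we have $\alpha,\beta\in O^\x$. Choose
  $q$ such that $y_0/y_q,\ldots,y_r/y_q\in O$, and let $j':=\pm j/y_q$, with the sign
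  chosen so that $j'\in M$. Then $j'^2/\beta$ is $1$ plus a sum of squares of elements
  of $O$. Hence $j'\in O^\x$.

  The element $\alpha/a$ is a nonzero sum of squares in $F$, so $M$ is stable under
  multiplication by it. Therefore
  \[
    \alpha=(\alpha/a)\,\s(i)i\in M\quad\text{and}\quad
    -\alpha j'=(\alpha/a)\,\s(i)j'i\in M .
  \]
  By Theorem~\ref{prestel} the residues of $\alpha$, $j'$ and $-\alpha j'$ are all
  positive at one ordering of the residue field, which is impossible.
\end{proof}

\subsection{Raising the degree}

Let $(D,\s)$ be a finite-dimensional division algebra with involution, with centre
$K$, and let $F=\Sym(K,\s)$. Assume that $K$ contains a primitive $2n$-th root of
unity $\omega$ with $\s(\omega)=\omega^{-1}$. Let $D[U,V]$ be the twisted polynomial
ring in which $U$ and $V$ commute with $D$ and $VU=\omega^2UV$. The involution
extends to it by $\s(U)=U$ and $\s(V)=V$. Inverting the nonzero elements of
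$F[U^n,V^n]$, we obtain a ring with involution $(D^{(n)},\s)$. It is a domain, and
it is the tensor product over $K$ of $D$ with a symbol algebra of degree $n$ over
$K(U^n,V^n)$. So $D^{(n)}$ is a division algebra of degree $n\deg D$. The leading
term argument below is well-known for commutative $D$, cf. \cite{MS} and
\cite[Section~3]{Ci}.

\begin{lemma}\label{raise}
  If $(D,\s)$ is $m$-real, then so is $(D^{(n)},\s)$.
\end{lemma}

\begin{proof}
  For $\gamma=(p,q)$ let $e_\gamma:=\omega^{pq}U^pV^q$. A direct computation gives
  $\s(e_\gamma)=e_\gamma$ and $e_\gamma e_\delta e_\gamma=e_{2\gamma+\delta}$. We
  order the exponents lexicographically. Since denominators in $F[U^n,V^n]$ can be
  cleared, it suffices to show that $(D[U,V],\s)$ is $m$-real.

  Let $s_1,\ldots,s_m$ be nonzero symmetric polynomials, with leading terms
  $d_te_{\delta_t}$. Then $d_t\in\Sym(D,\s)$, and we choose signs such that
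  $\qf{\ve_1d_1,\ldots,\ve_md_m}_\s$ is strongly anisotropic over $D$. If $z\neq0$ has
  leading term $de_\gamma$, then $\s(z)\ve_ts_tz$ has leading term
  $\s(d)\ve_td_td\,e_{2\gamma+\delta_t}$. In a nonempty sum of such elements, the
  coefficient of the largest monomial that occurs is thus a nonempty sum of elements
  $\s(d)\ve_td_td$ with $d\in D^\x$, and is nonzero.
\end{proof}

\section{Positive elements in odd degree}\label{sec:odd}

\subsection{Definite pairings}

Let $(A,\s)$ be a central simple algebra of odd degree $n$ with unitary involution.
We write its centre as $K=F(\sqrt{-d})$, where $F=\Sym(K,\s)$.

\begin{defi}
  Let $P\in X_F$ with $d>_P0$. We call $c\in\Sym(A,\s)$ \emph{positive at $P$} if
  $\vf_{c,c}$ is positive definite at $P$ and $\Nrd(c)>_P0$.
\end{defi}

This amounts to finitely many strict inequalities, on $\Nrd(c)$ and on the leading
principal minors of a Gram matrix of $\vf_{c,c}$. It is therefore an open condition
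on $P$, and is unaffected by extension of ordered fields.

\begin{lemma}\label{cone}
  Let $P\in X_F$ with $d>_P0$.
  \begin{enumerate}
    \item The set of elements that are positive at $P$ is closed under sums and under
    multiplication by scalars $f>_P0$.
    \item If $F=\R$, this set is nonempty and open in $\Sym(A,\s)$.
    \item Let $b\in\Sym(A,\s)$ with $\Nrd(b)>_P0$, and let
    $\tau:=\Int(b^{-1})\circ\s$. If $c\in\Sym(A,\tau)$ is positive at $P$ with
    respect to $\tau$, then $bc$ is positive at $P$ with respect to $\s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may assume that $F$ is real closed. Then $A=M_n(K)$ and
  $\s(z)=G^{-1}z^\dagger G$, where $\dagger$ is conjugate transposition and $G$ is
  hermitian. As $n$ is odd, we may assume that $\det G>0$. An element $c$ is symmetric
  if and only if $Gc$ is hermitian, and then
  \[
    \vf_{c,c}(z,z)=\Tr\bigl(z^\dagger\,(Gc)\,z\,G^{-1}(Gc)G^{-1}\bigr).
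  \]
  If $Gc$ is congruent to the diagonal matrix with entries $g_1,\ldots,g_n$, this form
  has a diagonalization with entries $g_pg_q$ ($1\le p,q\le n$). So it is positive
  definite if and only if $Gc$ is definite. Since $n$ is odd, $c$ is positive if and
  only if $Gc$ is positive definite. This proves (1) and (2). It also proves (3),
  because $\tau$ is given by the matrix $Gb$.
\end{proof}

\begin{prop}\label{not-real}
  Assume that $n>1$, that $d$ is positive at some ordering of $F$, and that some
  $c\in\Sym(A,\s)$ is positive at every $P\in X_F$ with $d>_P0$. Then $(A,\s)$ is not
  formally real.
\end{prop}

\begin{proof}
  Write $\vf_{c,c}\simeq\qf{w_1,\ldots,w_{n^2}}$ with $w_p\in F^\x$. Each $w_p$ is
  positive at all orderings at which $d$ is positive. By the Artin--Schreier theory
  it lies in the preordering generated by $d$, and so it is a nonempty sum of elements
  $\s(y)y$ with $y\in K^\x$.

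  The map $s\mapsto\vf_{s,c}(1,1)$ is an $F$-linear form on $\Sym(A,\s)$, which has
  dimension $n^2>1$. Let $s\neq0$ be in its kernel. Then $\vf_{s,c}$ is isotropic, and
  by \eqref{exchange} so is $\qf{w_1s,\ldots,w_{n^2}s}_\s$. By the description of the
  $w_p$, a multiple of $\qf{s}_\s$ is isotropic.
\end{proof}

\subsection{Algebras without Baer orderings}

For the rest of this section, $F$ is a formally real field that is finitely generated
over $\Q$, and $H$ is its real holomorphy ring. We let $D$ be a division algebra of odd
prime degree $n$ with centre $K=F(\im)$, and $\s$ an involution on $D$ with
$\Sym(K,\s)=F$. The first lemma is an instance of Holland's method of lifting
orderings along valuations \cite{Ho80}.

\begin{lemma}\label{lift}
  Assume that $D$ has a valuation $v$ such that $\overline F$ is formally real and
  $\overline D$ is commutative. Then $(D,\s)$ has a Baer ordering.
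\end{lemma}

\begin{proof}
  By Sections~\ref{sec:real} and~\ref{sec:val} we have $v\circ\s=v$,
  $\Gamma_K=\Gamma_F$ and $\overline K=\overline F(\im)$. Let $\overline D_0$ be the
  fixed field of the involution induced on $\overline D$. Then
  $\overline D=\overline D_0(\im)$. By \eqref{ostrowski}, both
  $[\overline D_0:\overline F]$ and $|\Gamma_D:\Gamma_F|$ are odd. We can therefore
  choose an ordering of $\overline D_0$, and then $P\in X_F$ that is compatible with
  $v$ and induces the same ordering on $\overline F$. For every $u\in D$ with $v(u)=0$
  the residue of $\s(u)u$ is a nonzero sum of two squares in $\overline D_0$, and so is
  positive.

  Let $s\in\Sym(D,\s)$ be nonzero. Since $\Gamma_D=2\Gamma_D+\Gamma_F$, there are
  $f\in F$ with $f>_P0$ and $z\in D^\x$ such that $s_0:=f\s(z)sz$ has value $0$. We
  claim that the sign of $\bar s_0\in\overline D_0$ only depends on $s$. If $(f',z')$
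  is another such pair, then $2v(z^{-1}z')\in\Gamma_F$, and hence
  $v(z^{-1}z')\in\Gamma_F$. So $z'=gzu$ with $g\in F^\x$ and $v(u)=0$, and
  \[
    f'\s(z')sz'=(f'g^2/f)\,\s(u)s_0u .
  \]
  Here $f'g^2/f$ is a positive unit. As $\overline D$ is commutative, the claim follows.

  Let $M$ be the set of those $s$ for which $\bar s_0>0$. All the axioms of a Baer
  ordering are now clear, except for $M+M\subseteq M$. Let $s,s'\in M$ with
  $v(s)\le v(s')$, and choose $(f,z)$ for $s$. The residue of $f\s(z)s'z$ is zero or
  positive. Hence that of $f\s(z)(s+s')z$ is positive, and $s+s'\in M$.
\end{proof}

\begin{lemma}\label{local}
  Assume that $(D,\s)$ has no Baer ordering. Then $D$ contains an Azumaya
  $O[\im]$-order for every real valuation ring $O$ of $F$.
\end{lemma}

\begin{proof}
  Since $\Q\subseteq O$ and $F$ has finite transcendence degree, the valuation rings of
  $K$ that contain $O[\im]$ form a finite chain. Let $W$ be the smallest of them for
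  which $D$ contains an Azumaya order $\CB$ (the ring $K$ has this property). Assume
  that $W\neq O[\im]$, and let $V$ be the predecessor of $W$ in the chain. Let $\fm$ be
  the maximal ideal of $W$, so that $\fm\subseteq V$. Then $V_1:=V/\fm$ is a valuation
  ring of rank one of $\kappa:=W/\fm$, and $B:=\CB/\fm\CB$ is central simple of degree
  $n$ over $\kappa$.

  The algebra $B$ contains no Azumaya $V_1$-order. Indeed, the preimage in $\CB$ of
  such an order would be the $V$-span of a lifted basis, and hence an Azumaya
  $V$-order. Let $\widehat\kappa$ be the completion of $\kappa$ at $V_1$. Then
  $\widehat B:=B\ox_\kappa\widehat\kappa$ contains no Azumaya order over the valuation
  ring of $\widehat\kappa$ either. For such an order would have a basis in the dense
  subring $B$, and the $V_1$-span of this basis would be an Azumaya $V_1$-order.

  In particular $\widehat B$ is not split. As $n$ is prime, it is a division algebra,
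  and so the valuation of $\kappa$ extends to $\widehat B$ and to $B$. By
  \eqref{ostrowski} the dimension of $\overline B$ over $\overline\kappa$ divides
  $n^2$. If $\overline B$ were not commutative, it would be central of dimension $n^2$,
  and the valuation ring of $B$ would be an Azumaya $V_1$-order. So $\overline B$ is
  commutative.

  Since $B$ is a division algebra, we have $D^\x=K^\x\CB^\x$. It follows that the
  preimage in $\CB$ of the valuation ring of $B$ is invariant under conjugation and
  contains $z$ or $z^{-1}$ for each $z\in D^\x$. It is thus the ring of a valuation on
  $D$ with residue ring $\overline B$. Its intersection with $F$ contains $O$, and is
  therefore real. Lemma~\ref{lift} now gives a contradiction.
\end{proof}

Let $H':=H[\im]$. By an \emph{order} we now mean an $H'$-subalgebra of $D$ that is
finitely generated as a module and spans $D$ over $K$. We call an order $\CA$
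\emph{Azumaya at} a prime ideal $\fp$ of $H$ if $\CA_\fp$ is an Azumaya
$H_\fp[\im]$-order.

\begin{lemma}\label{global}
  Assume that $(D,\s)$ has no Baer ordering. Then there is an order that is Azumaya at
  every prime ideal of $H$.
\end{lemma}

\begin{proof}
  Let $\fp$ be a prime ideal of $H$. By Lemma~\ref{local} there is an Azumaya
  $H_\fp[\im]$-order; choose a basis of it that contains $1$. Its structure constants,
  and the inverse of the determinant of the sandwich map
  $z\ox z'\mapsto(y\mapsto zyz')$ in this basis, lie in $H'[1/f]$ for some
  $f\in H\setminus\fp$. Multiply the basis by a sufficiently high power of $f$, adjoin
  $1$, and take the $H'$-span. This gives an order that is Azumaya at all primes not
  containing $f$. Since the spectrum of $H$ is quasi-compact, it remains to prove the
  following: for orders $\CA$ and $\CB$ there is an order $\CC$ that is Azumaya
  wherever $\CA$ or $\CB$ is.

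  Let $L:=\CA\CB$ and $\CC:=\{z\in D\mid zL\subseteq L\}$. The $H$-module $L$ is
  finitely generated and projective, and $\CC=D\cap\End_H(L)$ inside $\End_F(D)$. The
  quotient $\End_H(L)/\CC$ is finitely generated and torsion-free, hence projective. So
  $\CC$ is finitely generated, and is an order. Moreover
  $\CC_\fp=\{z\in D\mid zL_\fp\subseteq L_\fp\}$. We apply Lemma~\ref{principal}. If
  $\CA$ is Azumaya at $\fp$, then $L_\fp=\CA_\fp z$ and $\CC_\fp=\CA_\fp$. If $\CB$ is
  Azumaya at $\fp$, then $L_\fp=z\CB_\fp$ and $\CC_\fp=z\CB_\fp z^{-1}$.
\end{proof}

\begin{prop}\label{tot-pos}
  Assume that $(D,\s)$ has no Baer ordering. Then there is $c\in\Sym(D,\s)$ that is
  positive at every $P\in X_F$.
\end{prop}

\begin{proof}
  We construct elements that are positive near each point of the space $\CM$ of
  Section~\ref{sec:real}, and combine them by a partition of unity. For this to work,
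  the local elements must have comparable sizes. We ensure this by choosing them all
  in one lattice.

  Let $\CA$ be an order as in Lemma~\ref{global}. The finitely generated $H'$-module
  $J:=\s(\CA)\CA$ is stable under $\s$. Hence $J=J^+\oplus\im J^+$, where
  $J^+:=J\cap\Sym(D,\s)$. Choose generators $b_1,\ldots,b_\ell$ of the $H$-module
  $J^+$, and let $I\subseteq F$ be the $H$-module generated by the coefficients of the
  polynomial $\Nrd(T_1b_1+\cdots+T_\ell b_\ell)$. We put $\Lambda:=IJ^+$, and fix a
  finite set $\Sigma$ of generators of this $H$-module.
  \medskip

  \emph{Claim}: For every $\lambda\in\CM$ there is $c_\lambda\in\Lambda$ such that
  $c_\lambda\pm g$ is positive at $P$ for all $g\in\Sigma$ and all $P$ with
  $\lambda_P|_H=\lambda$.

  Proof of the Claim: Let $\fp:=\ker\lambda$ and $O:=H_\fp$, and extend $\lambda$ to
  $O$. The orderings $P$ in question satisfy $O_P=O$ and $\lambda_P=\lambda$. By
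  Lemma~\ref{principal} we have $J_\fp=z\CA_\fp$ for some $z$. Write $z=b'+\im\,b''$
  with $b',b''\in J^+_\fp$. The polynomial $\Nrd(z^{-1}(b'+Tb''))$ has coefficients in
  $O[\im]$ and takes the value $1$ at $T=\im$. Its residue is thus nonzero, and so its
  value at some integer is a unit. This gives a symmetric element $b$ with
  $J_\fp=b\CA_\fp$.

  Applying $\s$ we get $\s(\CA_\fp)b=b\CA_\fp$. So $\tau:=\Int(b^{-1})\circ\s$
  preserves $\CA_\fp$, and $J_\fp^+=b\Sym(\CA_\fp,\tau)$. The polynomial
  $\Nrd(b^{-1}(T_1b_1+\cdots+T_\ell b_\ell))$ has coefficients in $O$ and takes the
  value $1$ at a point of $O^\ell$. Hence $I_\fp=\Nrd(b)O$, and
  \[
    \Lambda_\fp=b_0\Sym(\CA_\fp,\tau),\quad\text{where } b_0:=\Nrd(b)\,b .
  \]
  Observe that $\tau=\Int(b_0^{-1})\circ\s$, and that $\Nrd(b_0)=\Nrd(b)^{n+1}$ is a
  nonzero square in $F$.

  Scalar extension along $\lambda\colon O\to\R$ turns $(\CA_\fp,\tau)$ into a central
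  simple algebra with unitary involution $(A_\lambda,\tau)$ with centre $\mathbb C$.
  The image of $\Sym(\CA_\fp,\tau)$ is a $\Q$-subspace that spans
  $\Sym(A_\lambda,\tau)$, and is therefore dense. By Lemma~\ref{cone}(2) there is
  $a\in\Sym(\CA_\fp,\tau)$ whose image is positive. After multiplying $a$ by the square
  of an element of $H\setminus\fp$, we may assume that $c_\lambda:=b_0a$ lies in
  $\Lambda$. After multiplying it by a large integer, we may also assume that the images
  of the elements $a\pm b_0^{-1}g$, for $g\in\Sigma$, are positive.

  Compute Gram matrices in an $O[\im]$-basis of $\CA_\fp$. The minors and reduced norms
  that express positivity of the elements $a\pm b_0^{-1}g$ then lie in $O$ and have
  positive images under $\lambda$. So these elements are positive at $P$ with respect to
  $\tau$, and Lemma~\ref{cone}(3) proves the Claim.
  \medskip

  The orderings at which one of the elements $c_\lambda\pm g$ is not positive form a
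  compact set. Let $U_\lambda$ be the complement of its image in $\CM$; this is an open
  neighbourhood of $\lambda$. Take a finite subcover $U_1,\ldots,U_e$, with corresponding
  elements $c_1,\ldots,c_e$. If $\lambda_P|_H\in U_p$, then $c_p$ is positive at $P$ by
  Lemma~\ref{cone}(1), and so is
  \[
    Nc_p+fg=\tfrac12(N+f)(c_p+g)+\tfrac12(N-f)(c_p-g)
  \]
  whenever $g\in\Sigma$ and $N\pm f>_P0$. Each $c_q$ is an $H$-linear combination of
  elements of $\Sigma$. Hence there is $N\in\N$ such that, for all $p$ and $q$, the
  element $Nc_p+c_q$ is positive at every $P$ with $\lambda_P|_H\in U_p$.

  Let $\psi_1,\ldots,\psi_e$ be a continuous partition of unity subordinate to the cover,
  and let $\delta:=1/(e^2N)$. By density there are $f_q\in H$ such that
  $\psi_q(\lambda)<\lambda(f_q)<\psi_q(\lambda)+\delta$ for all $\lambda\in\CM$. In
  particular $f_q>_P0$ for all $P$. We show that $c:=\sum_qf_qc_q$ has the required
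  property.

  Let $P\in X_F$ and $\lambda:=\lambda_P|_H$. Choose $p$ with $\psi_p(\lambda)\ge1/e$, and
  let $E:=\{q\mid\lambda\notin U_q\}$. Then $p\notin E$, $f_p>_P1/e$, and $f_q<_P\delta$
  for $q\in E$. Therefore all the coefficients in
  \[
    c=\Bigl(f_p-N\sum_{q\in E}f_q\Bigr)c_p+\sum_{q\in E}f_q\,(Nc_p+c_q)
    +\sum_{q\notin E,\ q\neq p}f_q\,c_q
  \]
  are positive at $P$, and we conclude with Lemma~\ref{cone}(1).
\end{proof}

\section{Holland's problem in even degree and in odd prime degree}

\begin{thm}\label{main-even}
  Let $m\in\N$. In each of the following cases there is a division ring with involution
  $(D,\s)$ that is $m$-real, and in particular formally real, but has no Baer ordering:
  \begin{enumerate}
    \item $\s$ is orthogonal and $\deg D=2^e$, for any given $e\ge1$;
    \item $\s$ is symplectic and $\deg D=2^e$, for any given $e\ge2$;
    \item $\s$ is unitary and $\deg D=2n$, for any given $n\ge1$;
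    \item $D$ has infinite dimension over its centre.
  \end{enumerate}
  In cases \textup{(1)--(3)} the field of central symmetric elements can be taken to be a
  finitely generated extension of any given formally real field $k_0$.
\end{thm}

\begin{proof}
  In case (3) we first adjoin $\cos(\pi/n)$ and $\sin(\pi/n)$ to $k_0$, inside a real
  closure. Let $k$ be obtained from $k_0$ as in Remark~\ref{base}, and let $Q\subseteq A$
  be defined by \eqref{def-F} and \eqref{def-ab}. Every ring constructed below contains
  $(Q,\s)$, and so has no Baer ordering by Proposition~\ref{no-order}. By
  Proposition~\ref{is-real}, $(A,\s)$ is an $m$-real division algebra.

  For (3), take $A^{(n)}$ with $\omega=\cos(\pi/n)+\im\sin(\pi/n)$. It is $m$-real by
  Lemma~\ref{raise}.

  For (1), let $A_1:=A$ and $A_{e+1}:=A_e^{(2)}$, with $\omega=\im$ and with new variables
  $U_e,V_e$. These algebras are $m$-real by Lemma~\ref{raise}. Let $D_e$ be the division
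  subring of $A_e$ generated by $Q$ and $U_1,V_1,\ldots,U_{e-1},V_{e-1}$. It is
  $\s$-stable, and hence $m$-real. Over $F(U_1^2,V_1^2,\ldots,U_{e-1}^2,V_{e-1}^2)$ we have
  \[
    D_e=(a,b)\ox(U_1^2,V_1^2)\ox\cdots\ox(U_{e-1}^2,V_{e-1}^2),
  \]
  and $\s$ is orthogonal on each factor. So $D_e$ has degree $2^e$ and $\s$ is orthogonal
  on it, by \cite[Proposition~2.23]{BOI}.

  For (2), let $e\ge2$, $c:=\im\,U_1V_1\in\Sym(A_e,\s)$ and $\tau:=\Int(c)\circ\s$. The
  $\tau$-symmetric elements are the $cs$ with $s\in\Sym(A_e,\s)$, and
  $\tau(z)(cs)z=c\,\s(z)sz$. Hence $(A_e,\tau)$ is $m$-real. Since
  $\tau=\Int(U_1V_1)\circ\s$ and $\s(U_1V_1)=-U_1V_1$, the involution $\tau$ restricts to a
  symplectic involution on $D_e$, cf. \cite[Proposition~2.7]{BOI}. It agrees with $\s$ on
  $Q$.

  For (4), take $\bigcup_eD_e$, which contains division algebras of unbounded degree. For
  $m$ given symmetric elements there are only finitely many choices of signs. One of them
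  works in $D_e$ for infinitely many $e$, and therefore in the union.
\end{proof}

For $m=1$ and $k=\Q(\sqrt2,\sqrt3)$, the algebra $Q$ of Propositions~\ref{is-real}
and~\ref{no-order} is the example \eqref{small}.

\begin{thm}\label{main-odd}
  A division algebra with involution $(D,\s)$ of odd prime degree has a Baer ordering if
  and only if it is formally real.
\end{thm}

\begin{proof}
  Only one direction requires a proof, so assume that $(D,\s)$ is formally real. The
  involution is unitary by \cite[Corollary~2.8]{BOI}. Write the centre as
  $K=F(\sqrt{-d})$ with $F=\Sym(K,\s)$.

  Every finite subset of $D$ lies in a $\s$-stable division subalgebra $D_0$ with
  $D=D_0\ox_{F_0}F$, for some finitely generated subfield $F_0$ of $F$. Each instance of an
  axiom for Baer orderings involves only finitely many elements. Hence, by Tychonoff's
  theorem, $D$ has a Baer ordering as soon as every such $D_0$ has one. We may thus assume
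  that $F$ is finitely generated over $\Q$.

  By formal reality, $-1$ is not in the preordering generated by $d$. So $d$ is positive at
  some ordering, and $F':=F(\sqrt d)$ is formally real. Since the degree of $D$ is odd,
  $D':=D\ox_FF'$ is a division algebra, with centre $F'(\im)$.

  Suppose that $(D,\s)$ has no Baer ordering. Then $(D',\s\ox\id)$ has none, and
  Proposition~\ref{tot-pos} gives a symmetric element $c'\in D'$ that is positive at every
  ordering of $F'$. Let $c:=(\id\ox\Tr_{F'/F})(c')\in\Sym(D,\s)$. If $P\in X_F$ satisfies
  $d>_P0$, there are $[F':F]$ embeddings of $F'$ over $F$ into a real closure $F_P$ of
  $(F,P)$. The element $c$ is the sum of the corresponding images of $c'$ in $D\ox_FF_P$,
  and all of these are positive. So $c$ is positive at $P$ by Lemma~\ref{cone}(1). By
  Proposition~\ref{not-real}, $(D,\s)$ is not formally real, a contradiction.
\end{proof}

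\begin{rem}
  A division algebra with an involution of the first kind has degree a power of $2$. If $D$
  is commutative, or if $\s$ is symplectic and $\deg D=2$, then $\Sym(D,\s)$ is a central
  subfield. In that case formal reality says that the sums of elements $\s(z)z$ form a
  proper preordering of this field, and any ordering containing it yields a Baer ordering.
  Theorems~\ref{main-even} and~\ref{main-odd} therefore decide whether formal reality
  implies the existence of a Baer ordering for every type of involution and every degree
  that is not odd and composite. In Section~\ref{sec:odd}, the primality of the degree is
  used only in Lemma~\ref{local}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AUpos}
V.~Astier and T.~Unger, \emph{Positive cones on algebras with involution},
Adv. Math. \textbf{361} (2020), 106954.

\bibitem{AU}
V.~Astier and T.~Unger, \emph{Pfister's local-global principle for Azumaya
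algebras with involution}, arXiv:2210.04851.

\bibitem{Baer}
R.~Baer, \emph{Linear algebra and projective geometry}, Academic Press, New York,
1952.

\bibitem{Bec}
E.~Becker, \emph{The real holomorphy ring and sums of $2n$-th powers},
G\'eom\'etrie alg\'ebrique r\'eelle et formes quadratiques, Lecture Notes in
Math. 959, Springer, 1982, 139--181.

\bibitem{Beh}
F.~Behrend, \emph{\"Uber Systeme reeller algebraischer Gleichungen}, Compositio
Math. \textbf{7} (1940), 1--19.

\bibitem{Ci}
J.~Cimpri\v{c}, \emph{Formally real involutions on central simple algebras},
Comm. Algebra \textbf{36} (2008), 165--178; arXiv:0807.5017.

\bibitem{Cr}
T.~C. Craven, \emph{Orderings and valuations on $*$-fields}, Rocky Mountain J.
Math. \textbf{19} (1989), 629--646.

\bibitem{Fu}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{Ga}
N.~Garrel, \emph{Mixed Witt rings of algebras with involution}, Canad. J. Math.
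\textbf{75} (2023), 608--644.

\bibitem{Hi}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964),
109--326.

\bibitem{Ho77}
S.~S. Holland, Jr., \emph{Orderings and square roots in $*$-fields}, J. Algebra
\textbf{46} (1977), 207--219.

\bibitem{Ho80}
S.~S. Holland, Jr., \emph{$*$-valuations and ordered $*$-fields}, Trans. Amer.
Math. Soc. \textbf{262} (1980), 219--243; erratum \textbf{267} (1981), 333.

\bibitem{BOI}
M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of
involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem{Lam}
T.~Y. Lam, \emph{Orderings, valuations and quadratic forms}, CBMS Regional Conf.
Ser. in Math. 52, Amer. Math. Soc., 1983.

\bibitem{Le}
K.~H. Leung, \emph{Strong approximation property for Baer orderings on
$*$-fields}, J. Algebra \textbf{165} (1994), 1--22.

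\bibitem{MS}
P.~J. Morandi and B.~A. Sethuraman, \emph{Noncrossed product division algebras
with a Baer ordering}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1995--2003.

\bibitem{MW}
P.~J. Morandi and A.~R. Wadsworth, \emph{Baer orderings with noninvariant
valuation rings}, Israel J. Math. \textbf{68} (1989), 241--255.

\bibitem{Pr}
A.~Prestel, \emph{Lectures on formally real fields}, Lecture Notes in Math. 1093,
Springer, 1984.

\bibitem{PD}
A.~Prestel and C.~N. Delzell, \emph{Positive polynomials}, Springer, 2001.

\bibitem{TW}
J.-P. Tignol and A.~R. Wadsworth, \emph{Value functions on simple algebras, and
associated graded rings}, Springer, 2015.

\end{thebibliography}

\end{document}
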